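\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\ub}{\underline{u}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Non-concave elliptic equations on compact Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how much concavity is needed in Sz\'ekelyhidi's a priori estimate for fully non-linear equations on compact Hermitian manifolds. On surfaces we show that none is needed, if the operator is homogeneous or the right hand side is constant. In every dimension we extend the estimate to operators which may fail to be concave in the largest eigenvalue. We also show that concavity cannot simply be omitted in any dimension $n\geq 3$. As an application we obtain a criterion for the solvability of non-concave equations.
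\end{abstract}

\maketitle

\section{Introduction}

We work on a compact connected Hermitian manifold $(M,\alpha)$ of dimension $n\geq 2$, equipped with a smooth real $(1,1)$-form $\chi$. Given a smooth function $u$, put $g=\chi+\ddbar u$, and let $\lambda_1\geq\ldots\geq\lambda_n$ be the eigenvalues of $A=A_u=\alpha^{-1}g$. Our subject is the equation
\begin{equation}\label{eq:eqn}
F(A)=f(\lambda_1,\ldots,\lambda_n)=h.
\end{equation}
Here $h$ is smooth, and $f$ is a smooth symmetric function on an open symmetric convex cone $\Gamma\subsetneq\mathbf{R}^n$ containing the positive orthant $\Gamma_n$. Such a cone lies in $\{\sum\lambda_i>0\}$. We call $u$ admissible if $\lambda(A_u)\in\Gamma$ everywhere, and solutions are understood to be smooth and admissible. We will refer to the following conditions:
\begin{itemize}
\item[(i)] $f_i>0$ for all $i$,
\item[(ii)] $h$ takes its values in the interval $(\sup_{\partial\Gamma}f,\ \sup_\Gamma f)$,
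\item[(iii)] $f(t\lambda)\to\sup_\Gamma f$ as $t\to\infty$, for each $\lambda\in\Gamma$.
\end{itemize}
In (ii), $\sup_{\partial\Gamma}f$ is the supremum of the upper limits of $f$ at points of $\partial\Gamma$. The upper bound for $h$ is automatic when a solution exists.

\begin{defn}[\cite{Sz}]
A smooth function $\ub$ is a $\mathcal{C}$-subsolution of \eqref{eq:eqn} if for every $x\in M$ the level set $\{f=h(x)\}$ has bounded intersection with $\lambda(A_{\ub}(x))+\Gamma_n$.
\end{defn}

Sz\'ekelyhidi~\cite[Theorem 2]{Sz} proved that a $\mathcal{C}$-subsolution yields a $C^{2,\gamma}$-estimate for solutions, provided that (i), (ii), (iii) hold and $f$ is concave. Our main result removes or weakens the concavity.

\begin{thm}\label{thm:main}
Assume (i) and (ii), and suppose that \eqref{eq:eqn} has a $\mathcal{C}$-subsolution $\ub$. Suppose also that one of the following holds.
\begin{itemize}
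\item[(a)] $n=2$, and either $h$ is constant, or $f$ is positive and homogeneous of degree one.
\item[(b)] Condition (iii) holds, and there is an $N\geq0$ such that
\begin{equation}\label{eq:CN}
\sum_{i,j}f_{ij}(\lambda)\xi_i\xi_j\leq N\,\frac{f_1(\lambda)}{\lambda_1}\,\xi_1^2
\end{equation}
for all $\xi\in\mathbf{R}^n$ and all $\lambda\in\Gamma$ with $\lambda_1\geq\ldots\geq\lambda_n$.
\end{itemize}
Then for each $\gamma\in(0,1)$, every solution with $\sup_Mu=0$ satisfies $\Vert u\Vert_{C^{2,\gamma}}\leq C$, where $C$ depends only on $\gamma,f,M,\alpha,\chi,h$ and $\ub$.
\end{thm}

For fixed $f$, the constant $C$ is uniform as $(\alpha,\chi,h,\ub)$ ranges over a compact subset of $C^\infty$ on which the hypotheses hold. In the first alternative of (a), the constant $h$ is kept fixed.

In case (a) the level set of $f$ can be any smooth symmetric decreasing curve of negative slope which is closed in $\mathbf{R}^2$ and lies in $\Gamma$. We assume no uniform ellipticity, no bound on the curvature of this curve, and not even (iii).

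Case (b) with $N=0$ is the theorem of \cite{Sz}. In general \eqref{eq:CN} says that $f$ has non-positive Hessian in the variables $(\lambda_1^{N+1},\lambda_2,\ldots,\lambda_n)$. For an example, let $\zeta$ be a cutoff function equal to $1$ on $[0,1/3]$ and to $0$ on $[1/2,\infty)$. For large $m$ consider the symmetric function on $\Gamma_n$ given for ordered $\lambda$ by
\[
f=\sum_i\log\lambda_i+4m^{-2}\sin(m\log\lambda_1)\prod_{j\geq2}\zeta(\lambda_j/\lambda_1).
\]
It satisfies (b), although each of its level sets has non-convex pieces arbitrarily far from the origin.

It is natural to ask whether (a) extends to higher dimensions. We show that it does not, so that dimension two is exactly where concavity is superfluous.

\begin{thm}\label{thm:counter}
For each $n\geq3$ there is a smooth positive symmetric function $f$ on $\Gamma_n$, homogeneous of degree one, vanishing on $\partial\Gamma_n$ and satisfying (i), with the following property. On a flat torus $(M,\alpha)$, with $\chi$ a constant multiple of $\alpha$, there are smooth positive functions $h_j\to h_\infty$ in $C^\infty$ and solutions of $F(A_{u_j})=h_j$, such that one function $\ub$ is a $\mathcal{C}$-subsolution for all $h_j$ and for $h_\infty$, but $\sup_M|\partial\overline\partial u_j|\to\infty$.
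\end{thm}

Replacing $\alpha$ by $h_j\alpha$ gives examples with constant right hand side. Two questions remain open in this paper. When $n=2$, $f$ is inhomogeneous and $h$ is non-constant, we only have the estimate under hypothesis (b). When $n\geq3$, we do not know whether concavity in $\lambda_2,\ldots,\lambda_n$ suffices with no restriction on the growth of $f_{11}$.

The theorem of \cite{Sz} has been extended in many directions. These include degenerate equations by Chu-McCleerey~\cite{CM}, almost Hermitian manifolds by Chu-Huang-Zhang~\cite{CHZ}, other structural conditions by Yuan~\cite{Yu}, and a direct gradient estimate by Guo-Song~\cite{GS2}. All of these assume concavity. The supercritical phase equation treated by Collins-Jacob-Yau~\cite{CJY} is not concave, but its level sets are convex. Without concavity, Mc Gowan~\cite{MG} recently proved $L^\infty$ and stability estimates, assuming a lower bound for $\prod f_i$. There are also local Evans-Krylov type theorems for certain non-concave equations, such as those of Caffarelli-Yuan~\cite{CY}, Collins~\cite{Co} and Streets-Warren~\cite{SW}, but these presuppose uniform ellipticity or a bound on second derivatives.

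The main difficulty in Theorem~\ref{thm:main} is to bound $\partial\overline\partial u$. In case (b) we adapt the maximum principle argument of Hou-Ma-Wu~\cite{HMW} and \cite{Sz}. In case (a) this produces second derivatives of $f$ over which we have no control. Instead we show that on a surface $\lambda_1$ satisfies an inequality in divergence form which contains no such derivatives. It leads to $L^p$-bounds, and then to an $L^\infty$-bound by a De Giorgi iteration. Since the inequality can be arbitrarily degenerate, the gain in the iteration comes from comparing $u$ with a mollification of itself, rather than from the Sobolev inequality.

For the H\"older estimate we follow the idea of Caffarelli-Yuan~\cite{CY} that one non-concave direction can be compensated by exponentiating a suitable function, which for us is $\lambda_1$. That concavity can be dispensed with when there are only two eigenvalues is familiar in real dimension two, from Nirenberg~\cite{Ni} and from Andrews' work on curvature flows~\cite{An}. The construction for Theorem~\ref{thm:counter} is modeled on the singular special Lagrangian potentials of Nadirashvili-Vl\u{a}du\c{t}~\cite{NV} and Wang-Yuan~\cite{WY}.

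As an application we obtain the following criterion. For concave $f$, results of this type are due to Sz\'ekelyhidi~\cite{Sz} and Guo-Song~\cite{GS1}.

\begin{cor}\label{cor:exist}
Let $f$ satisfy (i), and be positive, homogeneous of degree one and zero on $\partial\Gamma$. Suppose that $n=2$ or that \eqref{eq:CN} holds, and let $h>0$ be smooth. Then $F(A)=ch$ has a solution for some constant $c>0$ if and only if there are an admissible $v$ and a constant $c_0$ such that $F(A_v)\leq c_0h$, and $F(A)=c_0h$ has a $\mathcal{C}$-subsolution.
\end{cor}

For instance, let $f=(\lambda_1\lambda_2)^{a}(\lambda_1^q+\lambda_2^q)^{(1-2a)/q}$ with $0<a<1/2$, which is not concave for large $q$. On any compact Hermitian surface, with $\chi>0$, the equation is solvable up to a constant factor for every $h>0$.

Sections~\ref{sec:sub} and \ref{sec:C0} deal with subsolutions and the $C^0$-estimate. The second order estimates for cases (b) and (a) are in Sections~\ref{sec:C2} and \ref{sec:surf}. In Section~\ref{sec:liou} we prove a Liouville theorem, and in Section~\ref{sec:blow} we finish the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:exist}. Section~\ref{sec:counter} contains the proof of Theorem~\ref{thm:counter}.

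\section{Subsolutions}\label{sec:sub}

From now on (i) and (ii) are in force. Until the end of the proof of Theorem~\ref{thm:main} we absorb $\ddbar\ub$ into $\chi$, so that $\ub=0$, and we normalize $\sup_Mu=0$. Let $\mu_1\geq\ldots\geq\mu_n$ be the eigenvalues of $\alpha^{-1}\chi$. We first check that the usual description of subsolutions does not depend on concavity.

\begin{lem}\label{lem:sub}
The function $0$ is a $\mathcal{C}$-subsolution if and only if at each point there is an $s$ with $(s,\mu_2,\ldots,\mu_n)\in\Gamma$ and $f(s,\mu_2,\ldots,\mu_n)>h$. In this case there are $\delta,R>0$ such that on all of $M$
\begin{equation}\label{eq:sub}
f(s,\mu_2-\delta,\ldots,\mu_n-\delta)>h+\delta\quad\text{for }s\geq R,
\end{equation}
with the argument of $f$ lying in $\Gamma$.
\end{lem}

\begin{proof}
Fix $x$, and let $S=\{\lambda\in\Gamma: f(\lambda)\geq h(x)\}$. By (i) and (ii) this is a non-empty closed subset of $\mathbf{R}^n$, it is preserved by adding elements of $\overline{\Gamma_n}$, and $f=h(x)$ on $\partial S$. Suppose that $\mu+s\mathbf{e}_1\notin S$ for all $s>0$. Then $\mu+s\mathbf{e}_1+c(s)(1,\ldots,1)\in\partial S$ for some $c(s)>0$, and these points form an unbounded subset of $\mu+\Gamma_n$. So for a $\mathcal{C}$-subsolution $\mu+s\mathbf{e}_1\in S$ for some $s$, and increasing $s$ makes the inequality strict.

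Conversely, an element of $\mu+\Gamma_n$ with an entry larger than $s$ dominates a permutation of $(s,\mu_2,\ldots,\mu_n)$, so it is not on the level set. Finally \eqref{eq:sub} follows from continuity, monotonicity and the compactness of $M$.
\end{proof}

In a unitary frame in which $g$ is diagonal, the linearized operator is $Lv=\sum f_kv_{k\bar k}$. We write $\F=\sum f_k$. If \eqref{eq:CN} holds, then for fixed $\lambda_1$ the function $\lambda'\mapsto f(\lambda_1,\lambda')$ is symmetric and concave on the convex set where $(\lambda_1,\lambda')\in\Gamma$ and no entry of $\lambda'$ exceeds $\lambda_1$. This has the following consequence.

\begin{lem}\label{lem:Lu}
Assume \eqref{eq:CN}. Wherever $\lambda_1$ exceeds a uniform constant,
\[ -Lu\geq\delta(\F+1)-2f_1\lambda_1. \]
\end{lem}

\begin{proof}
By interlacing, the eigenvalues of $(\chi_{i\bar j})_{i,j\geq2}$ dominate $(\mu_2,\ldots,\mu_n)$. By Schur's theorem the diagonal of this matrix is a convex combination of permutations of its eigenvalues. So concavity in $\lambda'$ and \eqref{eq:sub} give $f(\lambda_1,\chi_{2\bar2}-\delta,\ldots,\chi_{n\bar n}-\delta)>h+\delta$. Using concavity in $\lambda'$ once more,
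\[ \sum_{i\geq2}f_i(\chi_{i\bar i}-\delta-\lambda_i)\geq\delta. \]
Since $-Lu=\sum_if_i(\chi_{i\bar i}-\lambda_i)$ and $\chi_{1\bar1}-\delta\geq-\lambda_1$, the result follows.
\end{proof}

\section{$C^0$-estimates}\label{sec:C0}

The proof of \cite[Proposition 10]{Sz}, which follows B\l ocki~\cite{Bl}, uses neither concavity nor (iii). We recall it briefly.

\begin{prop}\label{prop:C0}
We have $u\geq-C$.
\end{prop}

\begin{proof}
From $\sum\lambda_i>0$ we get a lower bound for the complex Laplacian $\Delta u$, and hence a bound for $\Vert u\Vert_{L^1}$. Take a coordinate ball centered at a minimum point of $u$, and let $v=u+\epsilon|z|^2$ with $\epsilon$ small and fixed. The Alexandroff-Bakelman-Pucci principle, in the form \cite[Proposition 11]{Sz}, gives a set $P$ on which $D^2v\geq0$ and $v\leq\inf u+\epsilon/2$, with $\int_P\det D^2v\geq c\epsilon^{2n}$. On $P$ we have $\ddbar u\geq-\delta\alpha$, so \eqref{eq:sub} forces $\lambda_1<R$. Thus $\det D^2v\leq C\det(v_{i\bar j})^2\leq C$ on $P$. The volume of $P$ is therefore bounded below, and the $L^1$-bound controls $\inf u$.
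\end{proof}

\section{$C^2$-estimates}\label{sec:C2}

In this section we prove the following.

\begin{prop}\label{prop:C2}
If \eqref{eq:CN} holds, then $|\partial\overline\partial u|\leq C(1+\sup_M|\partial u|^2)$.
\end{prop}

We begin with some formulas which will also be used later. Subscripts denote covariant derivatives for the Chern connection of $\alpha$, in a unitary frame in which $g$ is diagonal at the given point. Since $dg=d\chi$, the tensor $g_{i\bar jk}-g_{k\bar ji}+T^p_{ki}g_{p\bar j}$ depends only on $\chi$, where $T$ is the torsion. In particular
\begin{equation}\label{eq:cod}
g_{i\bar jk}=g_{k\bar ji}+O(1+|\lambda_j|).
\end{equation}
Differentiating the tensor identity and its conjugate, and commuting derivatives, we obtain
\[
g_{1\bar1k\bar k}=g_{k\bar k1\bar1}-T^p_{k1}g_{p\bar1\bar k}-\overline{T^p_{k1}}g_{k\bar p1}+O(\lambda_1)
\]
at points where $\lambda_1\geq1$. By \eqref{eq:cod} this gives
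\begin{equation}\label{eq:comm}
g_{1\bar1k\bar k}\geq g_{k\bar k1\bar1}-C\Big(\lambda_1+\sum_p|g_{1\bar pk}|\Big).
\end{equation}
At a diagonal matrix, the second derivative of $F$ in a Hermitian direction $B$ is
\begin{equation}\label{eq:F2}
F''(B,B)=\sum_{i,j}f_{ij}B_{ii}B_{jj}+\sum_{p\ne q}D_{pq}|B_{pq}|^2,\qquad D_{pq}=\frac{f_p-f_q}{\lambda_p-\lambda_q},
\end{equation}
where $D_{pq}$ extends continuously to $\lambda_p=\lambda_q$. Under \eqref{eq:CN}, concavity and symmetry in $\lambda'$ give $D_{pq}\leq0$ for $p,q\geq2$.

We handle multiple eigenvalues as in Brendle-Choi-Daskalopoulos~\cite[Lemma 5]{BCD}.

\begin{lem}\label{lem:touch}
Suppose that a smooth function $\Lambda$ touches $\lambda_1$ from above at a point where $\lambda_1$ has multiplicity $m$. At this point $\nabla g_{i\bar j}=\delta_{ij}\nabla\Lambda$ for $i,j\leq m$, and
\[
\Lambda_{k\bar k}\geq g_{1\bar1k\bar k}+\sum_{p>m}\frac{|g_{1\bar pk}|^2+|g_{p\bar1k}|^2}{\lambda_1-\lambda_p}.
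\]
\end{lem}

\begin{proof}
Use a parallel frame along a geodesic of the connection through the point. The matrix $P(s)=\Lambda I-A$ is non-negative and its upper left $m\times m$ block vanishes at $s=0$, so the derivative of this block vanishes too. Evaluating $P(s)$ on $\mathbf{e}_1-s\sum_{p>m}(\lambda_1-\lambda_p)^{-1}P'_{p1}(0)\mathbf{e}_p$ gives
\[ P_{11}''(0)\geq2\sum_{p>m}\frac{|P'_{p1}(0)|^2}{\lambda_1-\lambda_p}. \]
Add these inequalities for the two real directions in the $k$-th complex line.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:C2}]
Let $Q=|\partial u|^2$, $K=1+\sup Q$ and $N'=2n(N+1)+1$. Consider
\[
G=\log\lambda_1+\phi(Q)+\psi(u),\qquad\phi(s)=-\frac1{N'}\log(2K-s),\quad\psi(s)=e^{-Es},
\]
where $E\geq1$ will be chosen below. Then
\[
\frac1{2N'K}\leq\phi'\leq\frac1{N'K},\qquad\phi''=N'\phi'^2,\qquad-\psi'\geq E,\qquad\psi''=E|\psi'|.
\]
Constants denoted by $C_0$ are independent of $E$. The oscillation of $\phi(Q)+\psi(u)$ is bounded, so it is enough to show $\lambda_1\leq CK$ at a maximum point of $G$. We may assume that $\lambda_1$ is large there. Put $\ell=\max G-\phi(Q)-\psi(u)$, so that Lemma~\ref{lem:touch} applies to $\Lambda=e^\ell$.

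Differentiating the equation twice and using \eqref{eq:CN} and \eqref{eq:F2}, we get
\[
\sum_kf_kg_{k\bar k1\bar1}\geq-C_0-N\frac{f_1|\Lambda_1|^2}{\lambda_1}+\sum_{p>m}\frac{f_p-f_1}{\lambda_1-\lambda_p}\big(|g_{1\bar p1}|^2+|g_{p\bar11}|^2\big).
\]
The terms with $k=1$ in Lemma~\ref{lem:touch} cancel the part of the last sum that involves $f_1$. For $k\geq2$ we use \eqref{eq:comm}. Since $\lambda_1-\lambda_p\leq n\lambda_1$, the errors $|g_{1\bar pk}|$ with $p>m$ are absorbed by the sum in Lemma~\ref{lem:touch} at the cost of $C_0\lambda_1$, while those with $1<p\leq m$ vanish. Hence
\[
L\Lambda\geq-N\frac{f_1|\Lambda_1|^2}{\lambda_1}+\sum_{p>m}\frac{f_p|g_{p\bar11}|^2}{\lambda_1+|\lambda_p|}-C_0\sum_kf_k(|\Lambda_k|+\lambda_1)-C_0.
\]
By \eqref{eq:cod} we have $g_{p\bar11}=\lambda_1(\ell_p+O(1))$. Also $\lambda_1/(\lambda_1+|\lambda_p|)\geq1-|\lambda_p|/\lambda_1$, and $|\lambda_p|=\lambda_1$ for $p\leq m$. It follows that
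\begin{equation}\label{eq:Ll}
L\ell\geq-(N+1)\sum_p\frac{|\lambda_p|}{\lambda_1}f_p|\ell_p|^2-C_0\sum_pf_p|\ell_p|-C_0(\F+1).
\end{equation}

Next, $\sum_kf_kg_{k\bar kp}=h_p$. By \eqref{eq:cod}, both $u_{p\bar kk}$ and $u_{pk\bar k}$ equal $g_{k\bar kp}+O(K^{1/2}+|\lambda_k|)$. Therefore
\[
LQ\geq\sum_kf_k|u_{k\bar k}|^2-C_0K^{1/2}\sum_kf_k|\lambda_k|-C_0K(\F+1)\geq\frac14\sum_kf_k\lambda_k^2-C_0K(\F+1).
\]
Substitute $\ell_p=-\phi'Q_p-\psi'u_p$ into \eqref{eq:Ll}. As $|\lambda_p|\leq n\lambda_1$, the terms involving $Q_p$ cost at most $N'\phi'^2\sum f_p|Q_p|^2+C_0\F$, and the first part of this is cancelled by the $\phi''$ term of $L\phi(Q)$. From $L(\ell+\phi(Q)+\psi(u))=0$ and Lemma~\ref{lem:Lu} we obtain
\[
\begin{aligned}
0&\geq\frac1{8N'K}\sum_pf_p\lambda_p^2+(\delta|\psi'|-C_0)(\F+1)-2|\psi'|f_1\lambda_1\\
&\quad+\sum_pf_p\Big(\psi''|u_p|^2-C_0|\psi'||u_p|-2(N+1)\frac{|\lambda_p|}{\lambda_1}\psi'^2|u_p|^2\Big).
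\end{aligned}
\]
We have $C_0|\psi'||u_p|\leq\frac12\psi''|u_p|^2+C_0^2|\psi'|/(2E)$, and we fix $E$ so that $(C_0^2/2+C_0)/E\leq\delta$. The last term in the bracket is then at most $\frac12\psi''|u_p|^2+CK\lambda_p^2/\lambda_1^2$ in absolute value. We are left with
\[
0\geq\Big(\frac1{8N'K}-\frac{CK}{\lambda_1^2}\Big)\sum_pf_p\lambda_p^2-Cf_1\lambda_1,
\]
which implies $\lambda_1\leq CK$.
\end{proof}

\section{$C^2$-estimates on surfaces}\label{sec:surf}

We now turn to the main estimate of the paper.

\begin{prop}\label{prop:surf}
If $n=2$ and $h$ is constant, then $|\partial\overline\partial u|\leq C$.
\end{prop}

By (i) and (ii), the half of the level set on which $\lambda_1\geq\lambda_2$ is the graph of a smooth function of $\lambda_1$, defined on a half line, with negative derivative. On it $\lambda_2>-\lambda_1$, and by \eqref{eq:sub} also $\lambda_2<\min_M\mu_2-\delta$ for $\lambda_1\geq R$. Subtract $(\min_M\mu_2)\alpha$ from $\chi$, which shifts both eigenvalues by a constant, and increase $R\geq1$. Writing $t=\lambda_1$, we then have $\chi\geq0$, and on $\Omega=\{t>R\}$ the equation reads
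\begin{equation}\label{eq:b}
\lambda_2=-b(t),\qquad\text{where}\quad b'>0,\quad\delta\leq b(t)\leq2t.
\end{equation}
Outside $\Omega$ both eigenvalues are bounded. We also write $b$ for the function $b(t(x))$ on $\Omega$, and we put $\rho=t+b$.

Near $\overline\Omega$ the eigenvalues are distinct, so there is a smooth splitting $\alpha=\alpha_1+\alpha_2$ into rank one forms with $g=t\alpha_1-b\alpha_2$. In the corresponding unitary frame define, for real functions,
\[
\Delta_iv=v_{i\bar i},\qquad\la\eta,v\ra_i=\mathrm{Re}(\eta_iv_{\bar i}),\qquad|v|_i=|v_i|,\qquad X=\big(|t|_2^2+|b|_1^2\big)^{1/2}.
\]
Integrals are taken with respect to $dV=\alpha^2/2$. Define smooth real vector fields $V,W$ on $M$ by
\[
\mathrm{Re}(\sqrt{-1}\,\overline\partial v\wedge\partial\chi)=(Vv)\,dV,\qquad\mathrm{Re}(\sqrt{-1}\,\overline\partial v\wedge\partial\alpha)=(Wv)\,dV.
\]
From $\partial g=\partial\chi$ we get
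\[ \rho\,\partial\alpha_1=\partial\chi+b\,\partial\alpha-\partial t\wedge\alpha_1+\partial b\wedge\alpha_2. \]
Since $\ddbar v\wedge\alpha_1=\Delta_2v\,dV$ and $\ddbar v\wedge\alpha_2=\Delta_1v\,dV$, Stokes' theorem shows that for Lipschitz $\eta$ vanishing outside $\Omega$,
\begin{align}
\int\eta\Delta_2v&=-\int\la\eta,v\ra_2+\int\frac\eta\rho\Big(\la t,v\ra_2-\la b,v\ra_1+(V+bW)v\Big),\label{eq:P2}\\
\int\eta\Delta_1v&=-\int\la\eta,v\ra_1-\int\frac\eta\rho\Big(\la t,v\ra_2-\la b,v\ra_1+(V-tW)v\Big).\label{eq:P1}
\end{align}

The next lemma is the inequality in divergence form mentioned in the introduction. Note that $b''$ does not appear in it.

\begin{lem}\label{lem:div}
Let $\eta(\tau,x)\geq0$ be locally Lipschitz on $\mathbf{R}\times M$ and vanish for $\tau\leq R$. Writing $\eta$ also for the function $\eta(t(x),x)$, we have
\begin{equation}\label{eq:div}
\begin{aligned}
\int\big(\la\eta,t\ra_2+\la\eta,b\ra_1\big)&\leq C_0\int\eta\,(X+t)\\
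&\quad+C_0\int_\Omega\int_R^{t(x)}\big(\eta+|\nabla_x\eta|\big)\Big(\frac{b(\tau)}\tau+b'(\tau)\Big)\,d\tau\,dV.
\end{aligned}
\end{equation}
The constant $C_0$ is independent of $\eta$, and is not affected by increasing $R$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:touch}, applied to $g$ and to $-g$, gives
\[
\Delta_2t\geq g_{1\bar12\bar2}+\rho^{-1}|g_{1\bar22}|^2,\qquad\Delta_1b\geq-g_{2\bar21\bar1}+\rho^{-1}|g_{2\bar11}|^2.
\]
We have $g_{1\bar12}=t_2$, and by \eqref{eq:cod} also $g_{1\bar22}=-b_1+O(t)$ and $g_{2\bar11}=t_2+O(t)$. Using \eqref{eq:comm} and $\rho\geq t$, we find
\[ \Delta_2t+\Delta_1b\geq\rho^{-1}X^2-C_0(X+t). \]
Multiply by $\eta$ and integrate, using \eqref{eq:P2} with $v=t$ and \eqref{eq:P1} with $v=b$. The terms $\eta X^2/\rho$ cancel exactly, leaving
\[
\int\big(\la\eta,t\ra_2+\la\eta,b\ra_1\big)\leq C_0\int\eta(X+t)-\int\frac\eta\rho\big(\la t,b\ra_1+\la t,b\ra_2\big)+\int\eta\,dt\big(P(t)\big),
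\]
where $P(\tau)$ is the vector field
\[ P(\tau)=\frac{V+b(\tau)W-b'(\tau)(V-\tau W)}{\tau+b(\tau)}. \]
The middle term is non-positive because $b'>0$. The divergence theorem for the vector field $\int_R^{t(x)}\eta P\,d\tau$ turns the last term into $-\int_\Omega\int_R^{t(x)}\mathrm{div}_x(\eta P)\,d\tau\,dV$. Since $|P|+|\mathrm{div}_xP|\leq C_0(b/\tau+b')$, the lemma follows.
\end{proof}

We will often use that $\int_R^t(b/\tau+b')\,d\tau\leq4t$.

We next bring in the subsolution, through the inequality $\Delta_2u=-b-\chi_{2\bar2}\leq-b$. Let
\[ \psi=\epsilon e^{-Eu},\qquad w=e^\psi, \]
with constants $\epsilon,E>0$ to be chosen. By Proposition~\ref{prop:C0}, $1\leq w\leq\bar w$ for a uniform constant $\bar w$, and $|\nabla w|\leq C|\nabla u|$. For a level $k\geq R\bar w$ and $q\geq1$ put
\[
Z(\tau,x)=(\tau w(x)-k)_+,\qquad\Theta_q(\tau,x)=\int_R^\tau Z(s,x)^q\,b'(s)\,ds.
\]
When the arguments are omitted, these are evaluated at $\tau=t(x)$. In the rest of this section all constants are independent of $k$.

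\begin{lem}\label{lem:barrier}
We can choose $E,\epsilon$ and $p_0\geq4$, and increase $R$, so that for every $p\geq p_0$
\begin{equation}\label{eq:barrier}
\int Z^pb\leq C_p\,\mathcal{E},\qquad\mathcal{E}=\int(1+|\nabla u|)\Big(Z^{p-1}|b|_1+\frac{Z^pb}t+\Theta_{p-1}\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $y=\log t+\psi$. View $H=Z^p=(e^y-k)_+^p$ as a function of $y$, so that $pH\leq H'\leq CtZ^{p-1}$. We use $\eta=H/t$ in \eqref{eq:div}. Then
\[
\begin{aligned}
\la\eta,t\ra_2&=H'\la y,\log t\ra_2-H|\log t|_2^2,\\
\la\eta,b\ra_1&=\frac{H'-H}{t^2}\la t,b\ra_1+\frac{H'}t\la\psi,b\ra_1\geq-CZ^{p-1}|\nabla u||b|_1.
\end{aligned}
\]
We also have $\eta+|\nabla_x\eta|\leq C(1+|\nabla u|)Z^{p-1}$. Since $b$ and $Z(\tau,x)/\tau$ are non-decreasing in $\tau$,
\[
\int_R^tZ(\tau,x)^{p-1}\frac{b(\tau)}\tau\,d\tau\leq\frac{Zb}t\int_R^tZ(\tau,x)^{p-2}\,d\tau\leq\frac{Z^pb}t.
\]
So the double integral in \eqref{eq:div} is at most $C\mathcal{E}$. Adding \eqref{eq:P2} with $\eta=H$ and $v=\psi$, we obtain
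\begin{equation}\label{eq:sum}
\int\big(H'|y|_2^2+H\Delta_2\psi\big)\leq\int H\Big(|\log t|_2^2+\frac t\rho\la\log t,\psi\ra_2+C_0|\log t|_2+C_0\Big)+C\mathcal{E}.
\end{equation}
Here $C_0$ is the constant of Lemma~\ref{lem:div}, while $C$ may depend on $p,E,\epsilon$.

Write $a=|y|_2$ and $e=|\psi|_2$. From $\Delta_2u\leq-b$ we get
\[ \Delta_2\psi\geq E\psi b+e^2/\psi. \]
Substituting $\log t=y-\psi$, the bracket on the right of \eqref{eq:sum} is at most
\[
a^2+2ae+\frac bte^2+C_0(a+e+1)\leq\Big(1+4\psi+\frac{C_0^2}4\Big)a^2+\Big(\frac1{2\psi}+\frac bt\Big)e^2+C_0^2\psi+C_0+1.
\]
Take $E=4C_0^2/\delta$, so that $C_0^2\psi\leq E\psi b/4$. We claim that we can arrange
\[ 2\psi b\leq t,\qquad E\psi b\geq4(C_0+1)\qquad\text{on }\Omega. \]
Note that $\epsilon\leq\psi\leq C\epsilon$. If the function $b(\tau)$ is bounded, we choose $\epsilon$ large to get the second inequality, and then $R$ large to get the first. If $b(\tau)\to\infty$, we choose $\epsilon$ so small that $\psi\leq1/4$, which gives the first inequality, and then $R$ large to get the second.

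Finally let $p_0\geq4$ be a uniform upper bound for $1+4\psi+C_0^2/4$. For $p\geq p_0$, \eqref{eq:sum} reduces to $\frac12\int E\psi bH\leq C\mathcal{E}$.
\end{proof}

\begin{lem}\label{lem:Lp}
For every $p<\infty$ we have $\Vert u\Vert_{W^{2,p}}\leq C_p$.
\end{lem}

\begin{proof}
Let $p\geq p_0$ and $I=\int_\Omega t^p$. The Calder\'on-Zygmund estimate for $\Delta$, the Gagliardo-Nirenberg inequality and the bound on $u$ give $\int(|\nabla^2u|^p+|\nabla u|^{2p})\leq C(1+I)$. So it is enough to bound $I$. By H\"older's inequality we also get
\begin{equation}\label{eq:GN}
\int_\Omega t^{p-1}(1+|\nabla u|)^2\leq C(1+I).
\end{equation}

Put $l=k/\bar w$ and $\beta=(b(t)-b(l))_+$, and use $\eta=(t-l)_+^{p-1}\beta$ in \eqref{eq:div}. This $\eta$ has no explicit dependence on $x$, and the integrand on the left is
\[
\partial_\tau\eta\,\big(|t|_2^2+b'|t|_1^2\big)\geq\frac\eta t|t|_2^2+(t-l)_+^{p-1}|b|_1^2.
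\]
The inner integral on the right is at most $4t\eta$. Absorbing the term $\eta X$ by Young's inequality, and using $\beta\leq2t$, we get
\[ \int(t-l)_+^{p-1}|b|_1^2\leq C\int t^p\beta. \]
Now $Z\leq\bar w(t-l)_+$ and $\Theta_{p-1}\leq Z^{p-1}b$. So \eqref{eq:barrier}, \eqref{eq:GN} and the Cauchy-Schwarz inequality imply
\begin{equation}\label{eq:Lp}
\int Z^pb\leq C(1+I)^{1/2}\Big(\int_{\{t>l\}}t^p\Big(\beta+\frac{b^2}t\Big)\Big)^{1/2}.
\end{equation}
Note also that $t\leq Z+k$.

If $b(\tau)$ is bounded, then $\beta+b^2/t$ is uniformly as small as we like on $\{t>l\}$ once $k$ is large. Since $I\leq C\int Z^pb+Ck^p$, a suitable fixed $k$ in \eqref{eq:Lp} gives $I\leq\frac12I+C$.

If $b(\tau)\to\infty$, take $k=R\bar w$ and let $J=\int_\Omega t^pb$. We have $J\leq C\int Z^pb+C$ and $\beta+b^2/t\leq3b$, so \eqref{eq:Lp} gives $J\leq C(1+I)$. Since $b(\tau)\to\infty$, this again bounds $I$.
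\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:surf}]
By Lemma~\ref{lem:Lp}, $u$ is bounded in $C^{1,1/2}$, and $t$ is bounded in every $L^q$. Fix $p=p_0$. If $k$ exceeds a uniform constant, then $t$ is large on $\{Z>0\}$, so the middle term of $\mathcal{E}$ can be absorbed in \eqref{eq:barrier}. This leaves
\begin{equation}\label{eq:bar2}
\int Z^p\leq C\int\big(Z^{p-1}|b|_1+\Theta_{p-1}\big).
\end{equation}
Let $\nu(k)$ be the volume of $\{tw>k\}$. Fix a large $k$ and $d\in(0,1]$, and put
\[
\nu=\nu(k-d),\qquad\theta=\frac{\nu^{1/20}}d,\qquad D=\int_{\{Z>0\}}t^{2p+4}.
\]
We claim that
\begin{equation}\label{eq:claim}
\int Z^p\leq C\theta^{1/8}D.
\end{equation}
Since $Z\leq Ct$, we may assume that $\nu>0$ and that $\theta$ is smaller than any given uniform constant. We will use the bounds
\[
\Theta_1\leq2\tau Z,\qquad\Theta_{q+1}\leq Z\Theta_q,\qquad|\nabla_x\Theta_1|\leq C\tau^2,\qquad|\nabla_x\Theta_{q+1}|\leq C\tau\Theta_q.
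\]

\medskip\noindent\textbf{Step 1.} Take $\eta=\Theta_2+Z^3$ in \eqref{eq:div}. We have $\partial_\tau\eta\geq Z^2(b'+1)$ and $\eta+|\nabla_x\eta|\leq C\tau^2Z$. Therefore $\int Z^2X^2\leq C\int(t^2ZX+t^3Z)$, and so
\begin{equation}\label{eq:s1}
\int Z^2X^2\leq CD.
\end{equation}

\medskip\noindent\textbf{Step 2.} We show that $\Theta_1$ is small. Let $u_r$ be obtained by mollifying $u$ at scale $r$ in each chart of a fixed finite atlas, and gluing by a partition of unity. By the $C^{1,1/2}$-bound, $|\nabla(u-u_r)|\leq Cr^{1/2}$, and the gluing contributes $O(r^{1/2})$ to $\ddbar u_r$. On all of $M$ we have
\[ g\leq\Big(\frac{k-d}w+t\,\mathbf{1}_{\{tw>k-d\}}\Big)\alpha. \]
Mollify this inequality. Since $1/w$, $\alpha$ and $\chi$ are uniformly Lipschitz, we get
\[
\chi+\ddbar u_r\leq\Big(\frac{k-d}w+Ckr+Cr^{1/2}+Cr^{-4}\int_{\{tw>k-d\}}t\Big)\alpha.
\]
The $L^2$- and $L^{20}$-bounds for $t$ show that the integral is at most $C\nu^{1/2}$, and that $k\leq C\nu^{-1/20}$. Choose $r=\nu^{1/10}$. Then the three error terms add up to at most $C\nu^{1/20}=C\theta d$. As $\theta$ is small, the function $\Psi=u-u_r$ satisfies
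\[
|\nabla\Psi|\leq C\theta d,\qquad\Delta_1\Psi=t-(\chi+\ddbar u_r)_{1\bar1}\geq\frac d{2\bar w}\quad\text{on }\{Z>0\}.
\]
Now use \eqref{eq:P1} with $\eta=\Theta_1$ and $v=\Psi$. We have $|\Theta_1|_1\leq ZX+Ct^2$ and $\Theta_1/\rho\leq2Z$, so by \eqref{eq:s1}
\[ \int\Theta_1\leq C\theta\int_{\{Z>0\}}(ZX+t^2)\leq C\theta D. \]
Since $\Theta_1\leq Ct^2$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:s2}
\int t^p\,\Theta_1\leq C\theta^{1/2}D.
\end{equation}

\medskip\noindent\textbf{Step 3.} Take $\eta=\Theta_3$ in \eqref{eq:div}. Now $\partial_\tau\eta=Z^3b'$ and $\eta+|\nabla_x\eta|\leq C\tau Z\Theta_1$. Using \eqref{eq:s1}, \eqref{eq:s2} and $p\geq4$, we get
\[
\int Z^3|b|_1^2\leq C\int\big(tZ\Theta_1X+t^3\Theta_1\big)\leq CD^{1/2}\Big(\int t^4\Theta_1\Big)^{1/2}+C\theta^{1/2}D\leq C\theta^{1/4}D.
\]
It follows that
\[
\int Z^{p-1}|b|_1\leq\Big(\int Z^3|b|_1^2\Big)^{1/2}\Big(\int Z^{2p-5}\Big)^{1/2}\leq C\theta^{1/8}D.
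\]
Also $\Theta_{p-1}\leq Ct^p\Theta_1$, so \eqref{eq:bar2} and \eqref{eq:s2} prove \eqref{eq:claim}.

\medskip
By H\"older's inequality and Lemma~\ref{lem:Lp}, $D\leq C\nu^{1-1/320}$. Since $Z\geq d$ on $\{tw>k+d\}$, \eqref{eq:claim} gives
\[ \nu(k+d)\leq Cd^{-p-1}\,\nu(k-d)^{1+1/320}. \]
For large $k_*$, the numbers $\nu_j=\nu(k_*+2-2^{1-j})$, $j\geq0$, therefore satisfy $\nu_{j+1}\leq C2^{(p+1)j}\nu_j^{1+1/320}$. Such a sequence tends to zero if $\nu_0$ is below a uniform threshold. As $\nu_0\leq C/k_*$, this holds for a uniform $k_*$. Thus $t\leq tw\leq k_*+2$ on $M$.
\end{proof}

\section{Liouville theorem}\label{sec:liou}

The Evans-Krylov theorem does not apply to our equations, and we use the following result in its place.

\begin{prop}\label{prop:liou}
Suppose that $n=2$ or that \eqref{eq:CN} holds, and let $\sigma\in(\sup_{\partial\Gamma}f,\sup_\Gamma f)$. Let $g$ be a smooth closed real $(1,1)$-form on $\mathbf{C}^n$ with bounded coefficients, whose eigenvalues lie in $\{f=\sigma\}$. Then $g$ has constant coefficients.
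\end{prop}

We need three known facts. The first is the weak Harnack inequality \cite[Theorem 4.8]{CC}. It implies that if $v$ is a bounded continuous viscosity subsolution of a uniformly elliptic equation $a^{ij}v_{ij}=0$ on $\mathbf{C}^n$, then $v(r\,\cdot)\to\sup v$ in measure on bounded sets as $r\to\infty$.

The second is Savin's theorem~\cite{Sa}. Let $G$ be a smooth degenerate elliptic operator on symmetric matrices which is uniformly elliptic near $0$, with $G(0)=0$. Then solutions of $G(D^2v)=0$ on $B_1$ with $\sup|v|$ sufficiently small are uniformly bounded in $C^{2,\gamma}(B_{1/2})$, for some $\gamma>0$.

The third is the $\partial\overline\partial$-lemma with bounds. A smooth closed real $(1,1)$-form $\omega$ on $B_2$ equals $\ddbar v$ on $B_1$, with $\sup_{B_1}|v|\leq C\Vert\omega\Vert_{L^{2n}(B_2)}$. Indeed, the usual $L^2$-estimates for $d$ and $\overline\partial$ on a ball give a potential bounded in $L^2$, and one then applies the interior estimate for $\Delta v=\mathrm{tr}\,\omega$.

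\begin{proof}[Proof of Proposition~\ref{prop:liou}]
By (ii) the eigenvalues stay in a compact subset of $\Gamma$, so $L$ is uniformly elliptic. On this set, for ordered $\lambda$,
\begin{equation}\label{eq:W}
D_{pq}\leq0\ \text{ for }p,q\geq2,\qquad\sum f_{ij}\xi_i\xi_j\leq C\xi_1^2\ \text{ if }\sum f_i\xi_i=0.
\end{equation}
This is clear under \eqref{eq:CN}. If $n=2$, the first condition is empty, and the second holds because $\xi_2=-f_1\xi_1/f_2$.

Fix a constant $(1,0)$-vector $\xi$ with $|\xi|\leq1$. We claim that for a large constant $E$ the function $g_{\xi\bar\xi}+e^{E\lambda_1}$ is a viscosity subsolution of $L$. A smooth function touching it from above has the form $g_{\xi\bar\xi}+e^{E\Lambda}$, where $\Lambda$ touches $\lambda_1$ from above. At the touching point, Lemma~\ref{lem:touch} gives
\[
S:=\sum_q|\nabla g_{1\bar q}|^2=|\nabla\Lambda|^2+\sum_{p>m}|\nabla g_{1\bar p}|^2.
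\]
Since $g$ is closed, $g_{\xi\bar\xi k\bar k}=g_{k\bar k\xi\bar\xi}$. Differentiating the equation twice, and using \eqref{eq:F2} and \eqref{eq:W}, we get $Lg_{\xi\bar\xi}\geq-CS$. In the same way
\[
Lg_{1\bar1}\geq-C|\nabla\Lambda|^2+\sum_{p>m}\frac{f_p-f_1}{\lambda_1-\lambda_p}\big(|g_{1\bar p1}|^2+|g_{p\bar11}|^2\big).
\]
Adding the terms from Lemma~\ref{lem:touch}, each $|g_{1\bar pk}|^2+|g_{p\bar1k}|^2$ with $p>m$ receives the coefficient $f_k/(\lambda_1-\lambda_p)$ if $k\geq2$, and $f_p/(\lambda_1-\lambda_p)$ if $k=1$. These are bounded below, so
\[ L\Lambda\geq-C|\nabla\Lambda|^2+c\sum_{p>m}|\nabla g_{1\bar p}|^2. \]
As $\lambda_1>0$, it follows that $Le^{E\Lambda}\geq cES$ for large $E$, which proves the claim.

Apply the weak Harnack inequality, first with $\xi=0$ and then with arbitrary $\xi$. It shows that the bounded coefficients $g_{i\bar j}(rz)$ converge in measure on $B_2$, and so in $L^{2n}(B_2)$, to a constant matrix $g^\infty$ with $F(g^\infty)=\sigma$. Hence on $B_1$ we can write $g_{i\bar j}(rz)=g^\infty_{i\bar j}+(v_r)_{i\bar j}$ with $\sup|v_r|\to0$.

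Define $G(D^2v)$ to be the number $s$ for which $F(g^\infty+v_{i\bar j}-sI)=\sigma$. By (i) and (ii) this operator satisfies the hypotheses of Savin's theorem, and $G(D^2v_r)=0$. We conclude that $r^\gamma[g]_{C^\gamma(B_{r/2})}\leq C$ for all large $r$, so $g$ is constant.
\end{proof}

\section{Blowup argument}\label{sec:blow}

Besides Proposition~\ref{prop:liou}, we use the Liouville theorem \cite[Theorem 20]{Sz}, which generalizes that of Dinew-Ko\l odziej~\cite{DK} and involves only the cone $\Gamma$. It says that a bounded Lipschitz function $v$ on $\mathbf{C}^n$ is constant if $\lambda(\varphi_{i\bar j})\in\overline\Gamma$ whenever a $C^2$-function $\varphi$ touches $v$ from above, and $\lambda(\varphi_{i\bar j})\notin\Gamma$ whenever $\varphi$ touches $v$ from below.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first bound $\partial\overline\partial u$. In case (a) with $h$ constant, this is Proposition~\ref{prop:surf}. If $f$ is positive and homogeneous, then (ii) forces $\sup_{\partial\Gamma}f=0$ and $h>0$. Replacing $\alpha$ by $h\alpha$ turns the equation into $F(A)=1$ and preserves $\mathcal{C}$-subsolutions, so the same proposition applies.

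In case (b), by Proposition~\ref{prop:C2} it is enough to bound the gradient, and we argue as in \cite[Section 6]{Sz}. Suppose that $K_j=\sup|\partial u_j|^2\to\infty$ for a sequence of solutions with convergent data. Take coordinates centered at a point where the supremum is attained, with $\alpha$ standard at the origin, and let $v_j(z)=u_j(K_j^{-1/2}z)$. By Propositions~\ref{prop:C0} and \ref{prop:C2}, the functions $v_j$, their gradients and their complex Hessians are uniformly bounded. A subsequence converges in $C^1_{loc}$ to a bounded Lipschitz function $v$ on $\mathbf{C}^n$ with $|\partial v(0)|=1$.

Locally uniformly, the eigenvalues of the complex Hessian of $v_j$ are $K_j^{-1}\lambda(A_{u_j})+o(1)$. Any compact subset of $\Gamma$ is covered by finitely many sets $\lambda+\Gamma_n$ with $\lambda\in\Gamma$. So by (i) the convergence in (iii) is locally uniform, and the bounded vectors $K_j^{-1}\lambda(A_{u_j})\in\Gamma$ must approach $\partial\Gamma$ uniformly. By the stability of viscosity inequalities under uniform limits, $v$ satisfies the hypotheses of the Liouville theorem above. This contradicts $|\partial v(0)|=1$.

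In both cases $g$ is now bounded, so by (ii) its eigenvalues lie in a fixed compact subset of $\Gamma$. We claim that $\nabla g$ is bounded. Otherwise there is a sequence of solutions with convergent data and $m_j=\sup|\nabla g_j|\to\infty$. In coordinates centered at a maximum point of $|\nabla g_j|$, consider $m_j^2u_j(z/m_j)$. The complex Hessians of these functions are uniformly bounded and uniformly Lipschitz. By the $\partial\overline\partial$-lemma with bounds, on each fixed ball we can subtract pluriharmonic functions to make them bounded in $C^{2,1/2}$. They solve uniformly elliptic equations with smoothly converging coefficients, so Schauder estimates bound all higher derivatives. A subsequence of the matrices $g_j(z/m_j)$ therefore converges smoothly to a bounded closed form on $\mathbf{C}^n$, solving $f(\lambda)=\sigma$ for a value $\sigma$ of the limiting right hand side. Its derivative at the origin is non-zero, contradicting Proposition~\ref{prop:liou}.

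Thus $\Delta u$ is uniformly Lipschitz, and the $C^{2,\gamma}$-estimate follows from the Schauder estimate for $\Delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exist}]
By Lemma~\ref{lem:sub} any solution is a $\mathcal{C}$-subsolution, so the condition is necessary. For the converse let $h_0=F(A_v)$, and consider the equations
\[ F(A_{u_s})=e^{c_s}(c_0h)^sh_0^{1-s},\qquad s\in[0,1], \]
for a function $u_s$ and a constant $c_s$. At $s=0$ the function $v$ is a solution, with constant zero. The linearized operator has index zero, its kernel consists of the constants, and by the maximum principle its image contains no positive function. So the set of $s$ for which there is a solution is open.

Evaluating at a maximum and at a minimum of $u_s-v$ gives $-C\leq c_s\leq0$. The right hand sides thus lie in a compact family of positive functions bounded above by $c_0h$. By Lemma~\ref{lem:sub} the given $\mathcal{C}$-subsolution serves for all of them. Condition (iii) holds by homogeneity, so Theorem~\ref{thm:main} and Schauder estimates give closedness.
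\end{proof}

\section{Counterexamples in higher dimensions}\label{sec:counter}

The operator in Theorem~\ref{thm:counter} will be a perturbation of $(\sum\lambda_i^{-1})^{-1}$, the operator of the $J$-equation. As in \cite{NV,WY}, the solutions arise from the Cauchy-Kovalevskaya theorem and the Legendre transform.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\sigma_1(\kappa)=\sum\kappa_i$, $\kappa^0=(0,1,\ldots,n-1)$ and $S=\sigma_1(\kappa^0)$. Near $\kappa^0$ define
\[ \Phi(\kappa)=\sigma_1-\frac{2nS}{\sigma_1}\Big(\kappa_2-\frac{\sigma_1}S\Big)^2. \]
The second term is homogeneous of degree one, and vanishes to second order on the ray through $\kappa^0$. Cut it off in a thin conical neighborhood of this ray, and symmetrize. This extends $\Phi$ to a smooth symmetric function on $\{\sigma_1>0\}$, homogeneous of degree one, with $|\Phi_i-1|<1/2$. On $\Gamma_n$ set
\[ f(\lambda)=\Phi(\lambda_1^{-1},\ldots,\lambda_n^{-1})^{-1}. \]
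This is symmetric and homogeneous of degree one, and satisfies (i). It is comparable to $(\sum\lambda_i^{-1})^{-1}$, so it vanishes on $\partial\Gamma_n$.

\medskip\noindent\textbf{Step 1: local solutions.} For $y=(y_1,y')\in\mathbf{R}^n$ and small $s$, let
\[
P_s=\frac s2y_1^2+\sum_{j\geq2}\frac{j-1}2y_j^2+\frac{y_1(y_2^2-y_3^2)}2+\frac{y_1^4}6+y_1^2|y'|^2-\frac{|y'|^4}{2(n+1)}.
\]
Write $\kappa_1<\ldots<\kappa_n$ for the eigenvalues of a real Hessian close to $\mathrm{diag}(\kappa^0)$. For $D^2P_0$ we compute
\[
\sigma_1=S+2ny_1^2,\qquad\kappa_2=1+y_1+O(|y|^2),\qquad\kappa_1=2|y|^2-y_2^2-\tfrac12y_3^2+O(|y|^3).
\]
In particular $\Phi(\kappa(D^2P_0))=S+O(|y|^3)$.

The equation $\Phi(\kappa(D^2w))=S$ is analytic near $\mathrm{diag}(\kappa^0)$, and its linearization there is the Laplacian. The Cauchy-Kovalevskaya theorem gives solutions $w_s$, analytic in $(y,s)$, with the Cauchy data of $P_s$ on $\{y_n=0\}$ and with $D^2w_0(0)=\mathrm{diag}(\kappa^0)$. We have $w_0-P_0=O(|y|^5)$, since a leading term of degree $3$ or $4$ would be harmonic with zero Cauchy data. The Cauchy data also show that $\kappa_1(D^2w_s(0))=s$. Hence on a small ball $B_r$, for all small $s\geq0$,
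\[
\kappa_1(D^2w_s)=\kappa_1(D^2w_0)+s\big(1+O(|y|)\big)\geq\tfrac12(s+|y|^2).
\]

So $w_s$ is strictly convex, $\nabla w_s(0)=0$, and $\nabla w_s(B_r)$ contains the ball of radius $r^3/6$. Let $U_s$ be the Legendre transform of $w_s$ on the ball $B$ of radius $r_1=r^3/7<1/2$. The $U_s$ are uniformly bounded. They are smooth for $s>0$, and depend smoothly on $s\geq0$ away from the origin. Since $D^2U_s$ is the inverse of $D^2w_s$, we have $F(D^2U_s)=1/S$, and $D^2U_s(0)$ has the eigenvalue $1/s$.

\medskip\noindent\textbf{Step 2: passing to a torus.} Let $q=E(|x|^2-r_1^2/4)$, with $E$ so large that $q<U_s-1$ for $|x|\leq r_1/3$, and $q>U_s+1$ for $|x|\geq3r_1/4$. Let $\widetilde U_s$ be a regularized maximum of $U_s$ and $q$, equal to the maximum wherever they differ by at least $1$. For $s>0$ it has positive definite Hessian, as does $\widetilde U_0$ away from the origin.

The function $u_s=\widetilde U_s-q$ has compact support in $B$. Extending it by zero, we view it as a function of $x=\mathrm{Re}\,z$ on $M=\mathbf{C}^n/(\mathbf{Z}^n+\sqrt{-1}\mathbf{Z}^n)$. With $\alpha_{i\bar j}=\delta_{ij}/4$ and $\chi=2E\alpha$ we have $A_{u_s}=2EI+D^2u_s$, which equals $D^2\widetilde U_s$ over $B$. The functions $h_s=F(A_{u_s})$ are equal to $1/S$ for $|x|\leq r_1/3$. They therefore converge in $C^\infty(M)$ to a positive function $h_0$ as $s\to0$, while $\sup|\partial\overline\partial u_s|\to\infty$.

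\medskip\noindent\textbf{Step 3: a common subsolution.} For ordered $\lambda\in\Gamma_n$ let
\[ f_\infty(\lambda)=\Phi(0,\lambda_2^{-1},\ldots,\lambda_n^{-1})^{-1}>f(\lambda). \]
By Lemma~\ref{lem:sub}, an admissible $\ub$ is a $\mathcal{C}$-subsolution for $h$ exactly when $f_\infty(\lambda(A_{\ub}))>h$. On the compact set where $x$ is outside the open ball of radius $r_1/3$, we have $f_\infty(\lambda(A_{u_0}))>h_0$. So for a small $s_1>0$ we have $f_\infty(\lambda(A_{u_{s_1}}))>h_s$ there, for all $s\in[0,s_1]$. Inside this ball the same inequality holds because $h_s=h_{s_1}$. Thus $\ub=u_{s_1}$ is a $\mathcal{C}$-subsolution for all of these $h_s$, and any sequence $s_j\to0$ gives the required example.
\end{proof}

\end{document}
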